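\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ov}{\overline}
\newcommand{\tef}{transcendental entire function}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Equidistribution for entire functions]{Equidistribution of preimages and infinite entropy for all transcendental entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a transcendental entire function. We use the hyperbolic length and winding of the images of large circles to obtain an analogue for $f$ of the equidistribution theorem for rational maps. For a suitable positive continuous weight, the iterated preimages of every non-exceptional point equidistribute to a mixing invariant probability measure, which has infinite entropy and whose support is the Julia set. Earlier results of this kind were restricted to special classes of functions.
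\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a rational map of degree at least two or a \tef, and write $f^n$ for its $n$th iterate. The \emph{Julia set} $J(f)$ consists of the points near which the iterates fail to be normal; see \cite{Ber} for its basic properties. The \emph{exceptional set} $E(f)$ consists of the points with finite backward orbit. The preimages of any other point accumulate everywhere on $J(f)$, and one would like to know how they are distributed. Throughout, preimages are counted with multiplicity, and $\delta_z$ is the unit mass at $z$.

For polynomials the answer was found by Brolin \cite{Br}, and for rational maps by Lyubich and by Freire, Lopes and Ma\~n\'e.

\begin{theorem}[\cite{Ly}, \cite{FLM}]\label{rational}
If $f$ is a rational map of degree $d\ge2$, then there is a mixing invariant probability measure $\mu$, with support $J(f)$ and entropy $\log d$, such that
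\[
d^{-n}\sum_{f^n(z)=y}\delta_z\to\mu\quad\text{weakly, for every } y\notin E(f).
\]
\end{theorem}

Here $\log d$ is also the topological entropy of $f$. In the transcendental case the corresponding value was determined by Wendt and, independently, by Benini, Forn{\ae}ss and Peters.

\begin{theorem}[\cite{We}, \cite{BFP}]\label{topent}
Every {\tef} has infinite topological entropy.
\end{theorem}

This raises the question of whether every {\tef} has an equidistribution theorem in which the limit measure has infinite entropy. Since fibres are now infinite, the preimages cannot be given equal masses. Put $X=\C\setminus E(f)$. By a \emph{weight} we mean a continuous function $w:X\to[0,1]$ such that
\begin{equation}\label{weight}
\sum_{z\in X,\ f(z)=y}w(z)=1,\quad\text{for } y\in X.
\end{equation}
These are the $g$-functions of Keane \cite{Ke}, and they take the place of the constant $1/d$.

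Weighted preimages have been studied in depth for hyperbolic functions of finite order satisfying growth conditions on the derivative; see Mayer and Urba\'nski \cite{MU}. The work closest to ours is that of Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP}. They recently constructed equidistribution measures of infinite entropy for several classes of functions, including certain functions of disjoint type and the Baker--Bishop maps, which are modelled on examples with multiply connected wandering domains.

For a general function there are two difficulties. The singular values may be dense, so there is no uniform control of inverse branches. Also, a measure of infinite entropy cannot have compact support, so backward orbits must make long excursions towards $\infty$, branching more and more as they return, without any mass being lost in the limit. We show that no hypothesis on $f$ is needed.

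\begin{theorem}\label{main}
Let $f$ be a \tef. Then there exist a strictly positive weight $w$ and a probability measure $\mu$ such that
\begin{equation}\label{equi}
\sum_{z\in X,\ f^n(z)=y}w(z)\,w(f(z))\cdots w(f^{n-1}(z))\,\delta_z\to\mu
\end{equation}
weakly, for every $y\in\C\setminus E(f)$ and locally uniformly in $y$. The measure $\mu$ is invariant and mixing, its support is $J(f)$, and its entropy is infinite.
\end{theorem}

Our main tool is a form of Schottky's theorem, and our use of it resembles the work of Benini, Rippon and Stallard \cite{BeRS} on permutable functions. They bound the hyperbolic length of the image of the core circle of an annulus, and set this against the winding of the image and the rapid growth of the maximum modulus. Their annuli lie in multiply connected wandering domains, and are provided by \cite{BRS}. We make a similar comparison in annuli where $f$ omits two values, and this gives the required branching for an arbitrary~$f$.

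Section~2 collects the background. Section~3 contains a sharper form of Theorem~\ref{main}, its proof, and a corollary about the number of possible limit measures.

\section{Background on preimages and weights}

In what follows $f$ is a \tef, $M(r)=\max_{|z|=r}|f(z)|$, and we write $D(r)=\{z:|z|<r\}$ and $A(r,R)=\{z:r<|z|<R\}$. Transcendence gives
\begin{equation}\label{growth}
\tau(r):=\frac{\log M(r)}{\log r}\to\infty\quad\text{as } r\to\infty.
\end{equation}
By Picard's theorem at most one value has only finitely many preimages. We call this value $a$; if there is none, conditions involving $a$ are to be ignored. Note that $E(f)\subset\{a\}$ and $f(X)\subset X$. The set $J(f)$ is perfect and completely invariant, and repelling periodic points are dense in it \cite{Ber}.

\begin{lemma}[\cite{Ba}, Lemma 2.2]\label{blow}
If an open set $V$ meets $J(f)$ and $Y\subset X$ is compact, then $f^n(V)\supset Y$ for all large $n$.
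\end{lemma}

Near each point, $f$ has the form $\zeta\mapsto\zeta^m$ in conformal coordinates. Together with compactness, this gives the following.

\begin{lemma}\label{small}
For each compact $Y\subset\C$ there exist $K,\alpha>0$ such that, if $V$ is a domain of sufficiently small diameter, then every component of $f^{-1}(V)$ that meets $Y$ has diameter at most $K(\diam V)^\alpha$. In particular, each such component is mapped properly onto $V$.
\end{lemma}

It follows that if $\chi$ is Lipschitz with compact support, then $\chi_*(y)=\sum_{f(z)=y}\chi(z)$ is locally H\"older continuous. We use this to build weights from local pieces.

\begin{lemma}\label{local}
Let $G$ be a bounded open set with $\ov G\subset X$, and let $Y\subset X$ be a compact set each of whose points has at least $d\ge1$ preimages in $G$. Then there are an open set $O$, with $Y\subset O\subset X$, and a locally H\"older function $\sigma:f^{-1}(O)\to[0,1/d]$, positive exactly at points of $G$, whose sum over the fibre of each point of $O$ is $1$.
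\end{lemma}

\begin{proof}
By compactness and Rouch\'e's theorem, there is $\delta>0$ such that each point of some neighborhood $O$ of $Y$ has at least $d$ preimages with $\dist(z,\C\setminus G)>\delta$. Put $\chi(z)=\min\{1,\dist(z,\C\setminus G)/\delta\}$ and $\sigma=\chi/(\chi_*\circ f)$.
\end{proof}

A \emph{cutoff} for $\sigma$ is a Lipschitz function $\phi:X\to[0,1]$ that equals $1$ on $Y$ and has compact support in $O$.

A weight $w$ defines a Markov chain on $X$, which steps from $y$ to one of its preimages according to the law
\[
P(y,\cdot)=\sum_{z\in X,\ f(z)=y}w(z)\delta_z.
\]
The left side of \eqref{equi} is the $n$-step law $P^n(y,\cdot)$. We write $Pu(y)=\int u\,dP(y,\cdot)$. All but an arbitrarily small part of $P(y,\cdot)$ is carried by finitely many preimages, which move continuously with $y$, so $P$ preserves the space of bounded continuous functions on $X$.

For a discrete probability measure $\nu$, put $H(\nu)=-\sum_z\nu(\{z\})\log\nu(\{z\})$. We write $h_\mu(f)$ for the entropy of an invariant measure $\mu$; see \cite[Chapter~4]{Wa}.

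\begin{lemma}\label{entropy}
Let $\mu$ be a probability measure on $X$ with $\int Pu\,d\mu=\int u\,d\mu$ for all bounded continuous $u$. Then
\begin{equation}\label{dual}
\int u\cdot(v\circ f)\,d\mu=\int (Pu)\,v\,d\mu
\end{equation}
for bounded Borel functions $u,v$. In particular $\mu$ is invariant. Moreover,
\[
h_\mu(f)\ge\int H(P(y,\cdot))\,d\mu(y).
\]
\end{lemma}

\begin{proof}
The identity \eqref{dual} holds because $P(u\cdot v\circ f)=v\,Pu$. It says that $(Pu)\circ f$ is the conditional expectation of $u$ given $f^{-1}\mathcal B$, where $\mathcal B$ is the Borel $\sigma$-algebra. So, for a finite Borel partition $\xi$,
\begin{align*}
h_\mu(f)\ge H_\mu\Big(\xi\,\Big|\bigvee_{k\ge1}f^{-k}\xi\Big)&\ge H_\mu(\xi\mid f^{-1}\mathcal B)\\
&=-\int\sum_{A\in\xi}P(y,A)\log P(y,A)\,d\mu(y).
\end{align*}
Let $\xi$ run through a refining sequence that separates points, and use Fatou's lemma.
\end{proof}

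\section{Proof of Theorem~\ref{main}}

We prove a sharper statement, in which the tail of $\mu$ can be made to decay as slowly as we wish.

\begin{theorem}[Heavy tails]\label{main1}
Let $f$ be a \tef. There is a function $d(t)\ge1$, tending to $\infty$ with $t$, that has the following property. For every positive function $\varepsilon(t)$ tending to $0$ as $t\to\infty$, there exist a strictly positive weight $w$ and a mixing invariant probability measure $\mu$, with support $J(f)$, such that \eqref{equi} holds locally uniformly on $X$,
\begin{equation}\label{tail}
\limsup_{t\to\infty}\frac{\mu(\{|z|>t\})}{\varepsilon(t)}=\infty,
\end{equation}
and
\begin{equation}\label{ent}
h_\mu(f)\ge\tfrac12\,\mu(\{|z|>t\})\log d(t),\quad\text{for } t>0.
\end{equation}
\end{theorem}

Theorem~\ref{main} follows on taking $\varepsilon(t)=1/\log(2d(t))$.

The plan is to construct a weight under which backward orbits descend to a compact set, branching heavily on the way, and then to add a sequence of increasingly rare jumps towards $\infty$. Two propositions are needed. The first deals with each finite stage. Its proof adapts the inverse branch argument of \cite{Ly} and \cite{FLM}, which was extended to H\"older weights for rational maps in \cite{DU} and \cite{Pr}.

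\begin{proposition}[Compact range]\label{compact}
Let $w$ be a locally H\"older weight, and let $C\subset X$ be a compact set with $P(y,C)=1$ for $y\in C$. Suppose that
\begin{enumerate}
\item[(i)] for some $L$, none of the measures $P^L(y,\cdot)$, $y\in C$, is a point mass;
\item[(ii)] there is a point $p$ such that, for each neighborhood $V$ of $p$, there exists $n$ with $P^n(y,V)>0$ for all $y\in C$.
\end{enumerate}
Then, for every continuous $u$, the oscillation of $P^nu$ on $C$ tends to $0$.
\end{proposition}

\begin{proof}
By (i), compactness and weak continuity, the atoms of $P^L(y,\cdot)$, $y\in C$, have masses bounded away from $1$. The endpoint of a backward orbit determines the whole orbit, so there are $K>0$ and $\theta\in(0,1)$ with
\begin{equation}\label{atoms}
P^n(y,\{z\})\le K\theta^n,\quad\text{for } y\in C,\ z\in X,\ n\ge0.
\end{equation}

We claim that $(P^nu)$ is equicontinuous on $C$. Let $C'\subset X$ be a compact neighborhood of $C$. Implied constants below depend only on $f$, $w$, $C$ and $C'$. Fix $y_0\in C$ and a large integer $\ell$, and write $P^\ell(y_0,\cdot)=\sum_ip_i\delta_{x_i}$, a finite sum with distinct $x_i\in C$. Take $\rho>0$ so small that the discs of radius $2\rho$ about the $x_i$ are disjoint and lie in $C'$. As $y\to y_0$, the mass given by $P^\ell(y,\cdot)$ to the disc of radius $\rho$ about $x_i$ tends to $p_i$. So it suffices to show that
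\begin{equation}\label{goal}
\sum_ip_i\,|P^nu(x_i+\rho\zeta_i)-P^nu(x_i)|\to0\quad\text{as }\ell\to\infty,
\end{equation}
uniformly in $n$ and in the points $\zeta_i\in D(1)$ with $x_i+\rho\zeta_i\in C$.

Put $s_k=1+1/(k+1)$. A \emph{branch of generation $k$} is a univalent map $g:D(s_k)\to C'$ such that $f^k(g(\zeta))=x_i+\rho\zeta$ for some $i$. Its \emph{mass} is
\[
m(g)=p_i\prod_{j=0}^{k-1}\min\{w(f^j(g(0))),\,w(f^j(g(\zeta_i)))\}.
\]
We consider only branches of positive mass, for which $g(0),g(\zeta_i)\in C$. Distinct branches of generation $k$ have disjoint images, and $m(g)\le K\theta^{\ell+k}$ by \eqref{atoms}. Generation $0$ has total mass $1$.

Call $g$ \emph{good} if its image has area at most $\theta^{(\ell+k)/2}$ and contains no value $f(z)$ with $z\in C'$ and $f'(z)=0$. By disjointness, only $O(\theta^{-(\ell+k)/2})$ branches of generation $k$ are not good, and their total mass is $O(\theta^{(\ell+k)/2})$. If $g$ is good, then the mean value inequality for $|g'|^2$ shows that $V=g(D(s_{k+1}))$ has diameter at most
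\[
\epsilon_k=4(k+2)^2\theta^{(\ell+k)/4}.
\]
Note that $\sup_k\epsilon_k\to0$ as $\ell\to\infty$. So, for large $\ell$, Lemma~\ref{small} shows that the components of $f^{-1}(V)$ meeting $C$ have diameter $O(\epsilon_k^\alpha)$ and lie in $C'$. They contain no critical points and $V$ is simply connected, so each gives a lift of $g$ to $D(s_{k+1})$.

There are boundedly many of these lifts, and they account for all preimages of $g(0)$ that have positive weight. As $w$ is H\"older on $C'$, their masses add up to $m(g)(1-O(\epsilon_k^\beta))$, for some fixed $\beta>0$. By induction, the good branches of any generation $n$ have total mass at least $1-\gamma_\ell$, where
\[
\gamma_\ell=O\Big(\sum_{k\ge0}\big(\theta^{(\ell+k)/2}+\epsilon_k^\beta\big)\Big)\to0\quad\text{as }\ell\to\infty.
\]
Summing over the good branches of generation $n$ that belong to $i$, we have
\[
p_iP^n(x_i,\cdot)\ge\sum m(g)\delta_{g(0)},\qquad p_iP^n(x_i+\rho\zeta_i,\cdot)\ge\sum m(g)\delta_{g(\zeta_i)}.
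\]
Also $|g(\zeta_i)-g(0)|\le\epsilon_n$. This gives \eqref{goal}, and the claim follows.

The maxima of $P^nu$ on $C$ decrease to a limit $u^+$, and the minima increase to a limit $u^-$. Let $v$ be a uniform limit on $C$ of a subsequence of $(P^nu)$. Then $P^nv$ has maximum $u^+$ for every $n\ge0$. If $P^nv(y)=u^+$, then $v=u^+$ at every atom of $P^n(y,\cdot)$. So (ii) implies that $p\in C$ and $v(p)=u^+$. In the same way $v(p)=u^-$.
\end{proof}

The second proposition is the heart of the proof. Sets that cover themselves many times are used in \cite{BFP} to prove Theorem~\ref{topent}, and chains of covering annuli appear in \cite{RS}. Here we need a chain that fills the plane, has multiplicities tending to $\infty$, and whose members can be reached in a single backward step from a fixed disc.

\begin{proposition}[Chains of high multiplicity]\label{chain}
For every {\tef} $f$ there are bounded open sets $G_k$, positive integers $d_k\to\infty$ and radii $r_k$ increasing to $\infty$, where $k\ge1$, such that
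\begin{enumerate}
\item[(a)] $M(r_k)\le r_{k+2}$;
\item[(b)] each point of $\ov{G_{k+1}}$ has at least $d_k$ preimages in $G_k$;
\item[(c)] $a\notin\ov{G_k}$, and the sets $G_k$ cover $\C\setminus\{a\}$;
\item[(d)] there is a disc $\Delta$ meeting $J(f)$, with $\ov\Delta\subset X$, such that
\[
\ov\Delta\subset f\big(G_k\cap\{|z|>r_{k-1}\}\big),\quad\text{for infinitely many }k.
\]
\end{enumerate}
\end{proposition}

Before proving this, we show how the two propositions combine.

\begin{proof}[Proof of Theorem~\ref{main1}]
\emph{Step 1: a descending weight.} We first add a set $G_0$ to the chain. Take open discs $D_k$, $k\ge0$, with $\ov{D_{k+1}}\subset D_k$ and $\ov{D_0}\subset X$, all containing a fixed disc $D'$ that meets $J(f)$. By Lemma~\ref{blow}, there is $n\ge1$ such that $f^n(D')$ contains $\ov{D_0}\cup\ov{G_1}$, and also contains $a$ if $a\in X$. Put $G_0=\bigcup_{k=0}^nf^k(D_k)$. Then
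\[
\ov{G_0}\subset X\quad\text{and}\quad\ov{G_0}\cup\ov{G_1}\subset f(G_0),
\]
and the open sets $G_k$, $k\ge0$, cover $X$. Hence every compact subset of $X$ lies in one of the compact sets $C_k=\ov{G_0}\cup\dots\cup\ov{G_k}$.

Put $d_0=1$, $Y_0=C_1$, and $Y_k=\ov{G_{k+1}}$ for $k\ge1$. Let $\sigma_k$ be given by Lemma~\ref{local} for $G_k$, $Y_k$ and $d_k$, and let $\phi_k$ be a cutoff for it. The functions $\pi_k=\phi_k\prod_{i<k}(1-\phi_i)$ form a locally finite partition of unity on $X$, so
\[
w_0=\sum_{k\ge0}(\pi_k\circ f)\,\sigma_k
\]
is a locally H\"older weight. Since $\pi_j=0$ on $Y_k$ for $j>k$, a step according to $w_0$ leads from $C_{k+1}$ into $C_k$, and from $C_0$ into $C_0$. Let $d(t)$ be the least $d_k$ for which $\supp\phi_k$ meets $\{|y|\ge t\}$. Then $d(t)\to\infty$, and
\begin{equation}\label{spread}
w_0(z)\le1/d(t),\quad\text{whenever }|f(z)|\ge t.
\end{equation}

\emph{Step 2: the jumps.} Let $p\in X$ be a repelling periodic point, of period $m$ say. Let $V_1$ be a small disc about $p$, which the branch of $f^{-m}$ fixing $p$ contracts into itself, and let $V_2$ be a disc that meets $J(f)$ and is disjoint from $V_1$. We take both discs to have closure in $X$. Choose $m_0\ge m$ with $C_0\subset f^{m_0}(V_1)\cap f^{m_0}(V_2)$, and put
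\[
Z=\bigcup_{k=0}^{m_0}f^k(\ov{V_1}\cup\ov{V_2}).
\]
Let $u_1,u_2,\dots$ be uniformly dense among the continuous functions $X\to[-1,1]$ with compact support.

We define integers $N_i,n_i$ and weights $w_i$ inductively, starting from $N_0=n_0=0$. Given $i\ge1$, take $k$ so large that $G=G_0\cup\dots\cup G_k$ contains $C_i\cup Z$. Choose an index $N_i\ge\max\{4,k,N_{i-1},n_{i-1}\}$ for which the inclusion in (d) holds, and which is so large that $R_i=r_{\lfloor N_i/2\rfloor-1}$ satisfies
\begin{equation}\label{Ri}
R_i\ge i,\quad\Delta\subset D(R_i)\quad\text{and}\quad\varepsilon(R_i)\le4^{-i}.
\end{equation}
Apply Lemma~\ref{local}, with $d=1$, to each of the pairs
\[
(G,\ C_i\cup Z)\quad\text{and}\quad(G_{N_i}\cap\{|z|>r_{N_i-1}\},\ \ov\Delta).
\]
In each case take a cutoff $\phi$ and form the weight $(\phi\circ f)\sigma+(1-\phi\circ f)w_0$. Let $w_i$ be the average of these two weights. It is locally H\"older, and has the following properties:
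\begin{enumerate}
\item[(1)] a step according to $w_i$ leads from $C_k$ into $C_{\max\{k-1,N_i\}}$, for every $k$;
\item[(2)] $w_i(z)>0$ whenever $z$ and $f(z)$ lie in $C_i\cup Z$;
\item[(3)] a step from a point of $\Delta$ lands in $\{|z|>r_{N_i-1}\}$ with probability at least $1/2$.
\end{enumerate}
Property (1) also holds for $i=0$.

Put $q_i=2^{-i-1}/N_i$, and let $P_i$ be the operator of the weight
\[
(1-q_1-\dots-q_i)\,w_0+q_1w_1+\dots+q_iw_i.
\]
Proposition~\ref{compact} applies to $P_i$ with $C=C_{N_i}$. Indeed, by (1), this chain never leaves $C$. From any point of $C$ it reaches $C_0$ in $N_i$ steps with positive probability. By (2), it can then reach either of $V_1,V_2$ in exactly $m_0$ steps, and from $V_1$ it can follow the contracting branch towards $p$. So we may choose $n_i\ge1$ such that
\begin{equation}\label{osc}
P_i^{n_i}u_j\text{ has oscillation at most }1/i\text{ on }C_{N_i},\quad\text{for }j\le i.
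\end{equation}

This completes the induction. Put $q_0=1-\sum_{i\ge1}q_i\ge1/2$ and $w=\sum_{i\ge0}q_iw_i$. Then $w$ is a weight, and it is strictly positive by (2). Let $P$ be its operator.

\emph{Step 3: convergence.} The chain $P$ can be run by choosing independent labels, equal to $i$ with probability $q_i$, and making each step according to the corresponding $w_i$. Start at $y\in C_K$ and let $n\ge K$. By (1), the position at time $n$ lies in $C_{N_j}$ unless, for some $i>j$, the label $i$ was used in one of the last $N_i$ steps. Thus
\begin{equation}\label{tight}
P^n(y,X\setminus C_{N_j})\le\sum_{i>j}q_iN_i=2^{-j-1}.
\end{equation}
Since $N_i\ge n_j$ for $i>j$, the operator norms on bounded functions satisfy
\[
\|P^{n_j}-P_j^{n_j}\|\le n_j\|P-P_j\|\le2n_j\sum_{i>j}q_i\le2^{-j}.
\]
Combining this with \eqref{osc} and \eqref{tight}, we find for each $l\le j$ a constant $c_{j,l}$ such that
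\[
|P^{n+n_j}u_l(y)-c_{j,l}|\le1/j+2^{1-j},\quad\text{for }y\in C_K,\ n\ge K,\ K\in\N.
\]
As $j$ is arbitrary, $P^nu_l$ converges locally uniformly to a constant. By \eqref{tight} no mass is lost. So there is a probability measure $\mu$ on $X$ such that $P^nu\to\int u\,d\mu$ locally uniformly, for every bounded continuous $u$. This is \eqref{equi}.

\emph{Step 4: the limit measure.} Applying the last statement to $Pu$ shows that $\mu$ satisfies the hypothesis of Lemma~\ref{entropy}, so it is invariant. By \eqref{dual} and dominated convergence,
\[
\int u\cdot(v\circ f^n)\,d\mu=\int(P^nu)\,v\,d\mu\to\int u\,d\mu\int v\,d\mu
\]
for bounded continuous $u$ and $v$, so $\mu$ is mixing. Taking $y\in J(f)\cap X$ in \eqref{equi} gives $\supp\mu\subset J(f)$. If an open set $V\subset X$ meets $J(f)$, then Lemma~\ref{blow} and the positivity of $w$ give $n$ with $P^n(y,V)>0$ throughout a compact set of positive measure, so $\mu(V)>0$. Hence $\supp\mu=J(f)$. A mixing measure with an atom is a point mass, so $\mu$ has no atoms.

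In particular, $\mu$-almost every $y$ is not a critical value. For such $y$ with $|y|>t$, the law of a step according to $w_0$ has atoms of mass at most $1/d(t)$, by \eqref{spread}. Since $H$ is concave and non-negative, $H(P(y,\cdot))\ge q_0\log d(t)$. Now \eqref{ent} follows from Lemma~\ref{entropy}.

Finally, let $A_i=f^{-1}(\Delta)\cap\{|z|>r_{N_i-1}\}$. By (3),
\[
\mu(A_i)=\int P(y,A_i)\,d\mu(y)\ge\tfrac12q_i\,\mu(\Delta).
\]
By (a), if $|z|\le R_i$ and $0\le k\le N_i/4$, then $|f^k(z)|\le r_{N_i-1}$. So the sets $f^{-k}(A_i)$, $0\le k\le N_i/4$, lie in $\{|z|>R_i\}$. They are also pairwise disjoint, since $f(A_i)\subset\Delta\subset D(R_i)$. By invariance,
\[
\mu(\{|z|>R_i\})\ge\tfrac18N_iq_i\,\mu(\Delta)=2^{-i-4}\mu(\Delta).
\]
As $\mu(\Delta)>0$, this and \eqref{Ri} give \eqref{tail}.
\end{proof}

For Proposition~\ref{chain} we need a form of Schottky's theorem, which we obtain by the length comparison used in \cite{BeRS}. Hyperbolic metrics have curvature $-1$.

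\begin{lemma}[Images of core circles]\label{core}
There are absolute constants $c\in(0,1)$ and $m_1>1$ with the following property. If $F$ is holomorphic and omits $0$ and $1$ in $A(t/2,2t)$, and $m=\max_{|z|=t}|F(z)|\ge m_1$, then $|F(z)|\ge m^c$ for $|z|=t$.
\end{lemma}

\begin{proof}
The circle $|z|=t$ has hyperbolic length $\ell_0=\pi^2/\log2$ in the annulus, so its image has length at most $\ell_0$ in $\C\setminus\{0,1\}$. The hyperbolic density of the latter domain is at least $1/(2|\zeta|\log|\zeta|)$ when $|\zeta|$ exceeds an absolute constant $\zeta_0>1$; see \cite[Chapter~1]{Ah}. So $\log\log|F|$ varies by at most $2\ell_0$ along any arc of the circle on which $|F|>\zeta_0$. Take $c=e^{-2\ell_0}$ and $m_1>\zeta_0^{1/c}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
Put $b=48/c$ and $\eta=c/(6b)$. Take $r_1$ large; in particular, by \eqref{growth}, we may assume that $\tau(t)\ge(2/\eta)^2$ for $t\ge r_1$. Define
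\[
r_{k+1}=M(r_k)^{\eta/2}\quad\text{and}\quad S_k=r_{k+1}^2=M(r_k)^\eta.
\]
Then $r_{k+1}\ge r_k^{2/\eta}>r_k^2$, and so $r_{k+2}\ge r_{k+1}^{2/\eta}=M(r_k)$, which is (a). Fix two discs $\Delta_1,\Delta_2$ that meet $J(f)$ and have disjoint closures in $X$.

We begin with an estimate. Suppose that $t\ge r_k$, and that $f$ omits in $A(t/2,2t)$ two values $y_1,y_2$ with
\begin{equation}\label{pair}
|y_1|,|y_2|\le S_k\quad\text{and}\quad|y_1-y_2|\ge S_k^{-b}.
\end{equation}
We have $S_k\le M(t)^\eta$, so the maximum modulus of $F=(f-y_1)/(y_2-y_1)$ on $|z|=t$ is at least $M(t)^{1/2}$. By Lemma~\ref{core},
\begin{equation}\label{large}
|f(z)-y_1|\ge M(t)^{c/2}S_k^{-b}\ge M(t)^{c/3}>2S_k,\quad\text{for }|z|=t.
\end{equation}
The image of this circle must then wind many times round $y_1$. Indeed, let $\omega$ be the winding number, that is, the number of preimages of $y_1$ in $D(t)$. By Jensen's formula, applied between the radii $1$ and $t$,
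\[
\omega\log t\ge\tfrac c3\log M(t)-\log(M(1)+S_k)\ge\tfrac c4\log M(t),
\]
so
\begin{equation}\label{wind}
\omega\ge\tfrac c4\,\tau(t).
\end{equation}

There are now two cases.

\emph{Case 1: for all large $k$ there is $t_k\in[r_k,r_k^2]$ such that $|f(z)|>S_k$ for $|z|=t_k$.} For these $k$ put $G_k=D(t_k)$. By the argument principle, all points of $\ov{D(S_k)}$, and so all points of $\ov{G_{k+1}}$, have the same number $d_k$ of preimages in $G_k$. By Picard's theorem $d_k\to\infty$. Hence $d_k>d_{k-1}$ infinitely often, and for such large $k$ each point of $\ov{\Delta_1}$ has a preimage in $A(t_{k-1},t_k)$. After discarding finitely many indices and renumbering, we have (a)--(d). Note that no value $a$ exists in this case.

\emph{Case 2: for infinitely many $k$ there is no such $t_k$.} For $d\in\N$ put
\[
W_d=\{y:|y|\le d,\ |y-a|\ge1/d\}.
\]
By compactness and openness of $f$, there is $\rho_d\ge1$ such that each point of $W_d$ has $d+1$ preimages in $D(\rho_d)$ at mutual distances greater than $2/\rho_d$. Since $r_1$ is large, we can choose positive integers $d_k\to\infty$ so slowly that
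\begin{equation}\label{slow}
4^{2d_k+1}\le r_k,\qquad\rho_{d_k}\le r_k,\qquad d_k\le\tfrac c8\,\tau(t)\ \text{ for all }t\ge r_k.
\end{equation}
We shall take $G_k=D(r_k^2)\setminus B_k$, where $B_k$ is either empty or a closed disc of radius $r_k^{-b}$. Start with $B_1=\emptyset$. Given $B_k$, let $E_k$ be the set of points of $\ov{D(S_k)}$ with fewer than $d_k$ preimages in $G_k$. We claim that
\begin{equation}\label{diam}
\diam E_k\le S_k^{-b}.
\end{equation}

Otherwise there are $y_1,y_2\in E_k$ satisfying \eqref{pair}. The $2d_k+1$ disjoint annuli
\begin{equation}\label{annuli}
A(4^jr_k,4^{j+1}r_k),\quad0\le j\le2d_k,
\end{equation}
lie in $D(r_k^2)$. At most two of them meet $B_k$, and at most $2d_k-2$ of the others contain a preimage of $y_1$ or $y_2$. So one of them, say $A(t/2,2t)$ with $r_k\le t\le r_k^2$, misses $B_k$ and contains no such preimage.

By \eqref{wind}, $y_1$ has at least $c\tau(t)/4$ preimages in $D(t)$, and fewer than $d_k$ of them lie outside $B_k$. So, by \eqref{slow}, at least $c\tau(t)/8$ of them lie in $B_k$, and therefore $B_k\subset\ov{D(t/2)}$. By symmetry, $B_k$ also contains a point $z_2$ with $f(z_2)=y_2$.

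If $z_1\in B_k$, then the Blaschke factor for $D(t)$ vanishing at $z_1$ has modulus at $z_2$ equal to
\[
\frac{t\,|z_2-z_1|}{|t^2-\ov{z_1}z_2|}\le\frac{8r_k^{-b}}{3t}\le t^{-b/2}.
\]
Divide $f-y_1$ by the factors corresponding to its zeros in $B_k$, and apply the maximum principle in $D(t)$. This gives
\[
|y_2-y_1|=|f(z_2)-y_1|\le2M(t)\,t^{-bc\tau(t)/16}=2M(t)^{-2}.
\]
But $|y_2-y_1|\ge S_k^{-b}\ge M(t)^{-c/6}$, a contradiction. So \eqref{diam} holds.

If $E_k$ is empty, let $B_{k+1}$ be empty. Otherwise let $B_{k+1}$ be the closed disc of radius $r_{k+1}^{-b}=S_k^{-b/2}$ about a point of $E_k$. By \eqref{diam}, $\ov{G_{k+1}}$ does not meet $E_k$, which gives (b).

By \eqref{slow}, $E_k$ does not meet $W_{d_k}$. Since the radii of the discs $B_k$ tend to $0$, each point other than $a$ lies in $G_k$ for all large $k$. Also $a\notin\ov{G_k}$ for large $k$, by (b). So (c) holds once finitely many indices are discarded.

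To prove (d), take a large $k$ for which no $t_k$ exists, and an annulus from \eqref{annuli} that misses $B_k$. If its image contained neither $\ov{\Delta_1}$ nor $\ov{\Delta_2}$, then $f$ would omit in it two values satisfying \eqref{pair}. By \eqref{large} we would have $|f|>S_k$ on its core circle, contrary to the choice of $k$. The annulus lies in $G_k\cap\{|z|>r_k\}$, so (d) holds with $\Delta$ equal to one of $\Delta_1,\Delta_2$. This proves Proposition~\ref{chain}, and with it Theorem~\ref{main1}.
\end{proof}

We conclude with a consequence of Theorem~\ref{main1} that contrasts with the rational case, where the measure of maximal entropy is unique \cite{Ly}.

\begin{corollary}[Many limit measures]\label{many}
For every {\tef} there are uncountably many pairwise singular measures $\mu$ with all the properties in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Given countably many such measures $\mu_1,\mu_2,\dots$, apply Theorem~\ref{main1} with
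\[
\varepsilon(t)=\frac1{\log(2d(t))}+\sum_j2^{-j}\mu_j(\{|z|>t\}).
\]
By \eqref{tail} and \eqref{ent}, the resulting measure has infinite entropy and differs from every $\mu_j$. Distinct ergodic measures are mutually singular.
\end{proof}

So the dependence on a choice of weight in Theorem~\ref{main} cannot be removed by asking for infinite entropy, mixing and full support. The weights constructed here are continuous, but we have no H\"older estimate for them and no rate of convergence. We have also not considered periodic points, and it would be interesting to know whether they equidistribute to the same measures.

\end{document}
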